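\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Quasinormal Modes of Modified Gravity (MOG) Black Holes:
The Large-$\alpha$ Series and Its Resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The damped quasinormal modes (QNMs) of coupled tensor and vector
perturbations of a Scalar-Tensor-Vector (MOG) black hole are studied to all
orders in large $\alpha$, for every multipole. An exact quantization condition
is derived, whose only non-analytic part is an explicit ratio of Gamma
functions. For every mode with a simple limit, the mass-rescaled frequency has
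an expansion in $1/(1+\alpha)$. It is proved that this series always diverges,
and the factorial growth of its coefficients is found. The series is Borel
summable, but its ordinary Borel sum imposes the boundary condition at the
inner horizon, and misses the true frequency by a nonzero multiple of the
Boltzmann factor $e^{-\omega/T_H}$. The true frequency is recovered exactly by
rotating the Borel contour. Corresponding results are proved near extremality
for rotating MOG (Kerr--Newman) black holes and for Kerr.
\end{abstract}

\section{Introduction}

Black hole spectroscopy is now an observational subject. Since the first
detection of a binary merger \cite{LIGO}, the ringdown of the remnant has been
used to test the theory of gravity. The ringdown is governed by quasinormal
modes (QNMs) \cite{BCS}, so any such test requires their frequencies as
functions of the parameters of the theory.

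In Scalar-Tensor-Vector Gravity (STVG, or MOG) \cite{Moffat06,Moffat15} the
relevant parameter is $\alpha$, which sets the gravitational coupling
$G=G_N(1+\alpha)$. Manfredi, Mureika and Moffat \cite{MMM} computed the QNMs of
the static black hole at $\alpha=1,4,9$. They observed that the oscillation
frequency and the damping both fall as $\alpha$ grows, and that after the mass
is rescaled by $1+\alpha$ the damping stays close to its Schwarzschild value.
Later work has revised the calculation using the equivalence with the
Reissner--Nordstr\"om problem \cite{RL,LR}. The rotating problem is equivalent
to Kerr--Newman, whose coupled perturbations were recently separated by Hintz
\cite{Hintz} and then studied in \cite{DCH,DB}.

The law obeyed at large $\alpha$ is delicate, because in units of the total
mass the two horizons merge. Asymptotic formulas are available for the
zero-damped modes, whose damping vanishes in this limit \cite{ZM,LSWY,DB}. For
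the damped modes, which are the ones that persist as oscillations of the
extremal hole, the limiting values and trajectories are known numerically
\cite{OMOI,AO,Richartz}. Quantization conditions from gauge theory and
Painlev\'e equations, and their extremal limits, are also known for equations
of Heun type \cite{AGH,BILT,CC}. To our knowledge it has not been determined,
even for Kerr, whether the expansion of a damped frequency about extremality
converges, or what it sums to.

In this paper we answer both questions. For a static black hole and any simple
limiting frequency $\Omega_0$, we prove that
\begin{equation}\label{intro}
(1+\alpha)M\omega\sim\Omega_0+\sum_{n\ge1}\frac{c_n}{(1+\alpha)^n},\qquad
c_n=\frac{C}{\pi i}\,\frac{(2n-1)!}{(2\pi\Omega_0)^{2n}}
\left[1+O\!\left(\frac1n\right)\right],
\end{equation}
where the constant $C$ never vanishes, and we show how the exact frequency is
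recovered from this divergent series. We first recall the field equations and
the black hole solutions. We then develop the method, and apply it to static
and to rotating black holes. We close with the implications and limits of the
results.

\section{Scalar-Tensor-Vector Modified Gravity (MOG)}

The fields of STVG are the metric, a vector $\phi_\mu$ with field strength
$B_{\mu\nu}$, and scalars that determine $G$ and the vector mass
\cite{Moffat06}. As in \cite{Moffat15,MMM}, we hold $G$ constant and neglect
the vector mass. In the conventions of those papers the vacuum equations are
\begin{equation}
R_{\mu\nu}=-8\pi G\,T^{\phi}_{\mu\nu},\qquad
\nabla_\nu B^{\mu\nu}=0,\qquad
B_{\mu\nu}=\partial_\mu\phi_\nu-\partial_\nu\phi_\mu ,
\end{equation}
where $T^\phi_{\mu\nu}$ has the Maxwell form. These are the Einstein--Maxwell
equations for the potential $\sqrt G\,\phi_\mu$. A body of mass $M$ carries
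the vector charge $Q_g=\sqrt{\alpha G_N}\,M$. All of our results concern this
sector of the theory.

\section{MOG Black Holes}

We set $G_N=c=1$ and measure lengths in units of the total mass $(1+\alpha)M$.
The dimensionless frequency is $\Omega=(1+\alpha)M\omega$. The black hole with
dimensionless spin $a$ has the metric \cite{Moffat15}
\begin{equation}
ds^2=\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2
-\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2
-\frac{\Sigma}{\Delta}dr^2-\Sigma\,d\theta^2,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and
\begin{equation}\label{Delta}
\Delta=r^2-2r+a^2+Q^2=y^2-\delta^2,\quad y=r-1,\quad
Q^2=\frac{\alpha}{1+\alpha},\quad \delta^2=\frac1{1+\alpha}-a^2 .
\end{equation}
The horizons lie at $y=\pm\delta$. The event horizon $r_+=1+\delta$ has
temperature $T_H=\delta/[2\pi(r_+^2+a^2)]$ and angular velocity
$\Omega_H=a/(r_+^2+a^2)$.

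At fixed spin, increasing $\alpha$ drives $\delta$ to zero. For $a=0$ this
happens as $\alpha\to\infty$, and for $0<a<1$ as $\alpha\to a^{-2}-1$.

\section{Calculating Quasinormal Modes}

The asymptotic iteration method used in \cite{MMM} and the continued fraction
method \cite{Leaver} work at one value of $\alpha$ at a time. We instead
continue the problem to complex $\delta$. The radial equations will be brought
to the form
\begin{equation}\label{sys}
(y^2-\delta^2)\frac{d\Psi}{dy}=\cA(y;\Omega,\delta^2)\,\Psi ,
\qquad \Psi\in\mathbb{C}^2 .
\end{equation}
With $m$ the azimuthal number, define
\begin{equation}
k(\Omega,\delta^2)=(1+a^2+\delta^2)\,\Omega-am .
\end{equation}
We work near a fixed frequency $\Omega_0$ and write $k_0=k(\Omega_0,0)$.
Throughout we assume $\Re\Omega_0\ne0$ and $\Re k_0\neq0$. This avoids the
branch cuts produced by infinity and by the extremal horizon. Only the
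following properties are used, and they are verified in
Sections~\ref{static} and~\ref{rotating}.

\begin{itemize}
\item[(A)] $\cA$ is traceless and holomorphic near
$(y,\Omega,\delta^2)=(0,\Omega_0,0)$. It has an eigenvalue $b(y)$ with
$b(\delta)+b(-\delta)=-2ik$. The ingoing solution is the Frobenius solution at
$y=\delta$ with exponent $\theta_+=b(\delta)/2\delta$.
\item[(B)] $\cA$ extends holomorphically to $\Re y>0$, and infinity is an
irregular point of rank one. The outgoing solution $\Psi_\infty$ behaves as
$e^{i\Omega y}y^{2i\Omega+n_1}$, with $n_1$ an integer.
\item[(C)] For $\delta=0$, every solution continues meromorphically to the
universal cover of $\mathbb{C}\setminus\{0\}$. The ingoing solution $\psi_0$
behaves as $e^{ik/y}y^{-2i\Omega+n_2}$ as $y\to0$, with $n_2$ an integer.
\end{itemize}

We recall a standard fact about $2\times2$ systems at a rank-one irregular
point with distinct leading eigenvalues \cite{Wasow,Balser}. The decaying
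solution is unique up to scale and can be chosen holomorphic in the
parameters. It keeps its asymptotic form in the open sector of opening $3\pi$
centered on the direction of fastest decay.

Accordingly, $\Psi_\infty$ is the solution that decays on a ray in $\Re y>0$
along which $\Im(\Omega y)\to+\infty$. Likewise $\psi_0$ is the solution that
decays as $y\to0$ in the direction
\begin{equation}
\tau=-ik_0/|k_0| ,
\end{equation}
carried to the positive axis along the shorter arc. These are the usual
boundary conditions, continued from $\Im\Omega>0$.

Write $u\wedge v=\det(u,v)$, which is independent of $y$ for two solutions.
The QNMs are the frequencies at which the ingoing and outgoing solutions are
parallel. At extremality they are the zeros of
\begin{equation}
W_0(\Omega)=\Psi_\infty\wedge\psi_0 .
\end{equation}
We call $\Omega_0$ a \emph{damped mode} if $W_0(\Omega_0)=0$ and
$\Im\Omega_0<0$.

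\subsection{The Confluence Method}

The merging of two regular singular points has been studied in general by
Lambert and Rousseau \cite{LR1,LR2} and by Klime\v{s} \cite{Klimes}. Sectors in
the merging parameter, relations on their overlaps, and summability in that
parameter all come from this literature, and Lemmas~\ref{bound}
and~\ref{mono} are versions of its ideas. We give direct proofs of what we
need.

For $\eta>0$ let
\begin{equation}
S_\eta=\{\delta:\ 0<|\delta|<\delta_\eta,\ |\arg(\delta/\tau)|<\pi-\eta\}.
\end{equation}
Here $\delta_\eta$ is small and $\Omega$ ranges over a small disc about
$\Omega_0$; both are shrunk when necessary. For small $\eta$ the sector
contains all small positive $\delta$.

On $S_\eta$ the number $2\theta_+$ stays off the negative real axis, so the
ingoing Frobenius solution exists and is holomorphic in $(\Omega,\delta)$. Fix
a small $\rho>0$ and represent every solution by its value at $y=\rho\tau$. Let
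$\psi(\delta)$ be the ingoing solution, carried there along the straight
segment from $y=\delta$. Only its direction matters.

Since (\ref{sys}) contains $\delta$ only through $\delta^2$, the vector
$\psi(-\delta)$ represents a solution of the same system. It is the Frobenius
solution at the \emph{inner} horizon, with exponent
$\theta_-=-b(-\delta)/2\delta$. The difference
\begin{equation}
p=\theta_+-\theta_-=-ik/\delta
\end{equation}
is large and odd in $\delta$. We use a constant basis in which
$\cA(0;\Omega_0,0)=\mathrm{diag}(-ik_0,ik_0)$, and call $\Psi_2/\Psi_1$ the
slope of $\Psi$.

\begin{lemma}\label{bound}
If $\rho$ is small, the slope of $\psi(\delta)$ has modulus at most $2$ on
$S_{\pi/4}$. It tends to the slope of $\psi_0$ as $\delta\to0$ along
$\tau\mathbb{R}_+$.
\end{lemma}

\begin{proof}
After dividing $y$, $\delta$ and $\cA$ by $\tau$, we may take $\tau=1$ and
$\cA=\mathrm{diag}(t,-t)+E$ with $t=|k_0|$. Let $\delta=|\delta|e^{i\varphi}$
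with $|\varphi|\le3\pi/4$ and $|\delta|\le\rho/10$. Consider the path
\[
y=\delta\coth(\delta v),\qquad v=\rho^{-1}+u\,e^{-i\varphi/2},\qquad u\ge0 .
\]
It starts at $\rho+O(\delta^2)$, avoids $-\delta$, and tends to $\delta$. On it
$|v|\ge1/\rho$, so $y=O(\rho)$ wherever $|\delta v|\le1$. Elsewhere
$|\delta|u\ge9/10$, so that
$\Re(\delta v)\ge\frac9{10}\cos\frac{3\pi}8-\frac1{10}>\frac15$ and
$y=O(\delta)$. Hence, for small $\rho$ and $|\Omega-\Omega_0|$, all entries of
$E$ have modulus below $t/10$ on the path.

The system reads $d\Psi/dv=-\cA\Psi$, so the slope $w$ obeys
\[
\frac{dw}{du}=e^{-i\varphi/2}
\left[2tw-E_{21}+(E_{11}-E_{22})w+E_{12}w^2\right].
\]
On $|w|=1$ this gives $d|w|/du\ge2t\cos\frac{3\pi}{8}-\frac{2}{5}t>0$. For the
Frobenius solution, $w$ tends as $u\to\infty$ to the slope of the eigenvector
of $\cA$ belonging to $b(\delta)$, whose modulus is less than $1$. Therefore
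$|w|\le1$ on the whole path.

The path depends continuously on $\delta$ and runs along the real segment when
$\varphi=0$. It thus defines the same direction $\psi(\delta)$ as the straight
segment. Moving its starting point to $\rho$ changes $w$ by $O(\delta^2)$,
which proves the bound.

Now let $\delta\to0$ with $\varphi=0$. Any subsequential limit of $w$ solves
the $\delta=0$ equation on $y=1/v$ and has $|w|\le1$ for all $u\ge0$. The
corresponding solution satisfies $d\ln|\Psi_1|/du\le-4t/5$. It therefore
decays, and is a multiple of $\psi_0$.
\end{proof}

Let $\cM(\Omega,\delta^2)$ be the monodromy matrix of the counterclockwise
circle $|y|=\rho$, which encloses both horizons. It is holomorphic at
$\delta=0$ and has determinant $1$.

\begin{lemma}\label{mono}
If $\delta$ and $-\delta$ lie in $S_\eta$ and $\Im(\delta/\tau)>0$, then
\begin{equation}\label{jump}
\psi(-\delta)\propto(1-X\cM)\,\psi(\delta),\qquad
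X=e^{-2\pi ip}=e^{-2\pi k/\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_\pm$ be the monodromies about $y=\pm\delta$, reached along the straight
segments. The circle passes around $\delta$ first, so $\cM=M_-M_+$. We have
$M_\pm\psi(\pm\delta)=e^{2\pi i\theta_\pm}\psi(\pm\delta)$. The eigenvalues
$e^{\pm2\pi i\theta_-}$ of $M_-$ are distinct, because $\Im\theta_-\neq0$.
Hence the range of $M_--e^{-2\pi i\theta_-}$ is spanned by $\psi(-\delta)$.
Applying this matrix to $\psi(\delta)$ gives
\[
\left(e^{-2\pi i\theta_+}\cM-e^{-2\pi i\theta_-}\right)\psi(\delta)
=-e^{-2\pi i\theta_-}(1-X\cM)\,\psi(\delta).
\]
This vector is nonzero, since $X$ is exponentially small in the stated region.
\end{proof}

The relation (\ref{jump}) can be solved with Gamma functions. Choose
$c\in\{0,\frac12\}$ so that $e^{-2\pi ic}\cM(\Omega_0,0)$ has no negative
eigenvalue. The principal logarithm then gives
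\begin{equation}
\cM=e^{2\pi i(c+N)},\qquad \operatorname{tr}N=0,\qquad N^2=\nu^2 ,
\end{equation}
with $N$ and $\nu^2$ holomorphic in $(\Omega,\delta^2)$. For large $p$ with
$|\arg p|<\pi$, define
\begin{equation}\label{g}
g(p,\nu)=\nu\ln p+\frac14\ln
\frac{\Gamma(p+c-\nu)\,\Gamma(p+1-c-\nu)}{\Gamma(p+c+\nu)\,\Gamma(p+1-c+\nu)},
\qquad h=\frac{\tanh g}{\nu}.
\end{equation}
We take the branch for which Stirling's formula gives $g=O(p^{-2})$, uniformly
in closed subsectors. Since $g$ is odd in $\nu$, the function $h$ is
holomorphic in $\nu^2$, and $e^{g(p,N)}=(1+hN)\cosh g$.

\begin{theorem}[Exact quantization condition]\label{quant}
There is a nonzero vector $Y(\Omega,\delta^2)$, holomorphic near
$(\Omega_0,0)$, with $Y(\Omega,0)\propto\psi_0$, such that
$\psi(\delta)\propto(1+hN)Y$ on every $S_\eta$. The QNMs near $\Omega_0$ are
therefore exactly the solutions of
\begin{equation}\label{W}
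W(\Omega,\delta)\equiv A(\Omega,\delta^2)+h(p,\nu)\,B(\Omega,\delta^2)=0 ,
\end{equation}
where $A=\Psi_\infty\wedge Y$ and $B=\Psi_\infty\wedge NY$ are convergent power
series in $\delta^2$.
\end{theorem}

\begin{proof}
In the region of Lemma~\ref{mono} we have $\Im p<0$, so
$\ln(-p)=\ln p+i\pi$. The reflection formula for $\Gamma$ gives
\[
g(-p,\nu)-g(p,\nu)
=i\pi\nu-\frac12\ln\frac{\sin\pi(p+c+\nu)}{\sin\pi(p+c-\nu)}
=\frac12\ln\frac{1-Xe^{2\pi i(c+\nu)}}{1-Xe^{2\pi i(c-\nu)}} .
\]
The branch is fixed because both ends tend to zero as $p\to\infty$. Evaluating
this identity on the matrix $N$ yields
\[
e^{g(-p,N)-g(p,N)}=\frac{1-X\cM}{\sqrt{\det(1-X\cM)}} .
\]

Let $w(\delta)$ be the slope of $e^{-g(p,N)}\psi(\delta)$. By
Lemma~\ref{bound} it is holomorphic and bounded on $S_{\pi/4}$. By the last
identity and (\ref{jump}), $w(\delta)=w(-\delta)$ on one component of
$S_{\pi/4}\cap(-S_{\pi/4})$, and hence by symmetry on the other. So $w$ extends
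to a bounded even function on a punctured disc. By Riemann's removable
singularity theorem it is holomorphic in $(\Omega,\delta^2)$.

Put $Y=(1,w)^T$. Lemma~\ref{bound} identifies its value at $\delta=0$. The
relation $\psi\propto(1+hN)Y$ holds on $S_{\pi/4}$, and extends to $S_\eta$ by
analytic continuation.
\end{proof}

From now on we normalize $\psi=(1+hN)Y$ and $\psi_0=Y(\Omega,0)$. Then,
uniformly on $S_\eta$,
\begin{equation}\label{Wlim}
W(\Omega,\delta)=W_0(\Omega)+O(\delta^2).
\end{equation}

\subsection{Divergence and Resummation}

The size of the jump (\ref{jump}) at a mode is controlled by
$\Psi_\infty\wedge\cM\psi_0$. The key point is that this number cannot vanish.
The proof compares monodromies at the horizon and at infinity, in the spirit
of \cite{MN}.

\begin{lemma}\label{nonzero}
If $W_0(\Omega_0)=0$, then $\Psi_\infty\wedge\cM\psi_0\ne0$ at
$(\Omega_0,0)$.
\end{lemma}

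\begin{proof}
Otherwise $\psi_0\propto\Psi_\infty$ is an eigenvector of $\cM$. By (C), this
solution then satisfies $\Psi(ye^{2\pi i})=\mu\Psi(y)$ on the whole cover, for
a constant $\mu$. Its asymptotic form at $y=0$ holds in a sector of opening
$3\pi$. Comparing two rays of that sector which differ by $2\pi$ gives
$\mu=e^{4\pi\Omega_0}$. The same comparison at infinity, using (B), gives
$\mu=e^{-4\pi\Omega_0}$. Hence $\Re\Omega_0=0$, contrary to assumption.
\end{proof}

We use two classical results \cite{Balser,LodayRichaud}. A function has a
Gevrey-1 expansion on a sector if, on closed subsectors, the remainder after
$n$ terms is at most $K^{n+1}n!\,|\delta|^n$ for some $K$.
\begin{itemize}
\item \emph{Ramis--Sibuya theorem.} Suppose finitely many open sectors cover a
punctured disc and carry bounded holomorphic functions, whose differences on
the overlaps are $O(e^{-\gamma/|\delta|})$ with $\gamma>0$. Then these
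functions have a common Gevrey-1 expansion.
\item \emph{Watson's theorem.} Suppose a function has a Gevrey-1 expansion on a
sector of opening greater than $\pi$, bisected by $\arg\delta=\vartheta$. Then
the Borel transform of the series continues along the direction $\vartheta$
with at most exponential growth. Its Laplace integral in that direction equals
the function for $|\arg\delta-\vartheta|<\pi/2$ and $|\delta|$ small.
\end{itemize}

\begin{theorem}\label{main}
Let $\Omega_0$ be a damped mode and a simple zero of $W_0$. Put
\begin{equation}\label{C}
C=\frac{\Psi_\infty\wedge\cM\psi_0}{W_0'(\Omega_0)}\neq0,\qquad
\epsilon=\operatorname{sign}\Re k_0 .
\end{equation}
For small $\delta>0$ there is exactly one QNM $\Omega(\delta)$ near
$\Omega_0$. It has a Gevrey-1 expansion
$\Omega_0+\sum_{n\ge1}c_n\delta^{2n}$ with the following properties.
\begin{itemize}
\item[(i)] The series diverges for every $\delta\ne0$. As $n\to\infty$,
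\begin{equation}\label{cn}
c_n=\frac{C}{\pi i}\,\frac{(2n-1)!}{(2\pi k_0)^{2n}}
\left[1+O\!\left(\frac1n\right)\right].
\end{equation}
\item[(ii)] The Borel transform
$\widehat\Omega(\zeta)=\sum_{n\ge1}c_n\zeta^{2n-1}/(2n-1)!$ is holomorphic in
the plane cut along $\pm2\pi k_0[1,\infty)$. Let $|\vartheta|<\pi/2$ be such
that the ray through $\epsilon k_0$ lies strictly between $\mathbb{R}_+$ and
$e^{i\vartheta}\mathbb{R}_+$. Then for small $\delta>0$, exactly,
\begin{equation}\label{laplace}
\Omega(\delta)=\Omega_0+\int_0^{e^{i\vartheta}\infty}
e^{-\zeta/\delta}\,\widehat\Omega(\zeta)\,d\zeta .
\end{equation}
\item[(iii)] The same expression with $\vartheta=0$ also converges. Its value
$\Omega_B(\delta)$ is the frequency obtained by replacing $\psi(\delta)$ with
the inner-horizon solution $\psi(-\delta)$, and
\begin{equation}\label{boltz}
\Omega(\delta)-\Omega_B(\delta)
=-\epsilon\,C\,e^{-2\pi\epsilon k_0/\delta}\,[1+O(\delta)].
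\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{Wlim}) and Rouch\'e's theorem, $W(\cdot,\delta)$ has a unique zero
$\Omega(\delta)=\Omega_0+O(\delta^2)$ near $\Omega_0$. It is holomorphic on
$S_\eta$. Lemma~\ref{nonzero} gives $C\ne0$.

In the region of Lemma~\ref{mono}, the frequency
$\widetilde\Omega=\Omega(-\delta)$ satisfies
\[
W(\widetilde\Omega,\delta)=X\,\Psi_\infty\wedge\cM\psi(\delta),
\]
with the right side evaluated at $\widetilde\Omega$. The left side equals
$[\widetilde\Omega-\Omega(\delta)]\,[W_0'(\Omega_0)+O(\delta^2)]$. On the
right, $k=k_0+O(\delta^2)$, so $X=e^{-2\pi k_0/\delta}[1+O(\delta)]$. Therefore
\begin{equation}\label{D}
D(\delta)\equiv\Omega(-\delta)-\Omega(\delta)
=C\,e^{-2\pi k_0/\delta}\,[1+O(\delta)],\qquad
\eta<\arg(\delta/\tau)<\pi-\eta .
\end{equation}
Since $k_0=i\tau|k_0|$, this is exponentially small there. As $D$ is odd, it is
also exponentially small on the opposite overlap. By the Ramis--Sibuya theorem,
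$\Omega(\delta)$ on $S_\eta$ and $\Omega(-\delta)$ on $-S_\eta$ have the same
Gevrey-1 expansion, which is consequently even.

For (i), view $\Omega(\delta)$ on the half-disc $\Re(\delta/\tau)>0$,
$|\delta|<\delta_1$, as a function $F$ of $z=\delta^2$. It is bounded and
holomorphic on a disc slit along $k_0^2\,\mathbb{R}_+$. Its counterclockwise
jump across the slit is $D$. Cauchy's formula gives
\[
F(z)=\frac1{2\pi i}\int_{\rm slit}\frac{D(\sqrt{z'})}{z'-z}\,dz'
+\frac1{2\pi i}\oint_{|z'|=\delta_1^2}\frac{F(z')}{z'-z}\,dz' ,
\]
with the slit oriented outward and $\sqrt{z'}\in k_0\mathbb{R}_+$. Expanding in
$z$, we obtain
\[
c_n=\frac1{\pi i}\int_0^{\delta_1k_0/|k_0|}
\frac{D(\delta)}{\delta^{2n+1}}\,d\delta+O(\delta_1^{-2n}).
\]
Insert (\ref{D}) and use
$\int_0^\infty e^{-2\pi/u}u^{-2n-1}du=(2n-1)!/(2\pi)^{2n}$. The $O(\delta)$
term is smaller by a factor $O(1/n)$. Extending the integral to infinity costs
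only a geometrically bounded error. This proves (\ref{cn}).

For (ii), equation (\ref{cn}) shows that $\widehat\Omega$ converges for
$|\zeta|<2\pi|k_0|$. Since $\eta$ is arbitrary, Watson's theorem applies to
$\Omega(\delta)$ in every direction with $\Re(e^{i\vartheta}/\tau)>0$, and to
$\Omega(-\delta)$ in every direction with $\Re(e^{i\vartheta}/\tau)<0$. This
continues $\widehat\Omega$ to both sides of the line $k_0\mathbb{R}$.

For a damped mode $\Re\tau=\Im k_0/|k_0|<0$. The direction $\vartheta=0$ is
therefore of the second kind, while the directions in (ii) are of the first.
This proves (\ref{laplace}) and shows that $\Omega_B(\delta)=\Omega(-\delta)$.
Finally, for $\delta>0$ the point $\epsilon\delta$ lies in the region of
(\ref{D}), which gives (\ref{boltz}).
\end{proof}

The exponential in (\ref{boltz}) is thermal, since
$X=e^{4\pi\Omega}e^{-(\Omega-m\Omega_H)/T_H}$. As $|\Re k_0|<|k_0|$, it is
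exponentially larger than the smallest term of the series, which is of order
$e^{-2\pi|k_0|/\delta}$ up to a power of $\delta$.

Divergence does not depend on the zero being simple. If $\Omega_0$ has
multiplicity $d$, the power sums of the $d$ nearby roots are contour integrals
of $\Omega^j\,\partial_\Omega W/W$. They are bounded on $S_\eta$ and, by
(\ref{jump}), have exponentially small jumps. If their expansions all
converged, Watson's theorem would make them even in $\delta$. Then
$W(\cdot,\delta)$ and $W(\cdot,-\delta)$ would share their roots. By
(\ref{jump}), $\Psi_\infty\wedge\cM\psi$ would vanish at those roots, and the
limit $\delta\to0$ would contradict Lemma~\ref{nonzero}.

\section{Quasinormal Modes of Static MOG Black Holes}\label{static}

For $a=0$ we have $\delta=(1+\alpha)^{-1/2}$ and $k_0=\Omega_0$. The
odd-parity perturbations obey \cite{Moncrief,Chandra}
\begin{equation}\label{RW}
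\frac{d^2Z}{dx^2}+(\Omega^2-V)Z=0,\qquad
\frac{dr}{dx}=\frac{\Delta}{r^2},\qquad
V=\frac{\Delta}{r^4}\left[\ell(\ell+1)-\frac qr+\frac{4Q^2}{r^2}\right],
\end{equation}
where
\begin{equation}
q=3\pm\sqrt{9+4Q^2(\ell-1)(\ell+2)} .
\end{equation}
The upper sign gives the tensor-led sector ($\ell\ge2$), and the lower sign the
vector-led sector ($\ell\geq1$). The even-parity frequencies off the imaginary
axis are the same \cite{Chandra}. The mass and charge in the bracket must be
those of the metric, as in \cite{RL}. Ref.~\cite{MMM} inserted the bare $M$
and $Q_g$ there, so its values for $\alpha>0$ are not solutions of (\ref{RW}).

With $\Psi=(Z,dZ/dx)^T$, equation (\ref{RW}) takes the form (\ref{sys}) with
\begin{equation}
\cA=r^2\begin{pmatrix}0&1\\V-\Omega^2&0\end{pmatrix}.
\end{equation}
The square root in $q$ equals $2\ell+1$ at $\delta=0$, so $\cA$ is holomorphic
in $\delta^2$. The ingoing eigenvalue at the horizons is
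$b(\pm\delta)=-i\Omega(1\pm\delta)^2$, which gives (A). At infinity
$Z\sim e^{i\Omega x}$ with $x=y+2\ln y+O(1/y)$, which gives (B).

For (C), set $\delta=0$, so that $x=y+2\ln y-1/y$. The ingoing wave
$e^{-i\Omega x}$ has the required form. Writing $j=\ell$ in the tensor sector
and $j=-\ell-1$ in the vector sector, we have
\begin{equation}\label{Vj}
V=V_j=u^2(1-u)^2\left[j(j+1)-2(j+2)u+4u^2\right],\qquad u=1/r .
\end{equation}
It remains to show that the regular singular point $r=0$ produces no
logarithms. Its exponents are $-1$ and $4$, so the only possible obstruction
arises at relative order $r^5$. The frequency first enters the Frobenius
recursion at relative order $r^6$. It is therefore enough to examine one
frequency.

We take $\Omega=i\sigma$ with $\sigma=j(j^2-1)/4$, where the algebraically
special function $Z=(j-1+2u)e^{-\sigma x}$ is a solution \cite{Chandra}.
Indeed, since $d/dx=-u^2(1-u)^2\,d/du$, equation (\ref{RW}) reduces for it to
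the identity
\[
4\sigma+4u(1-u)(1-2u)=(j-1+2u)\left[j(j+1)-2(j+2)u+4u^2\right].
\]
This solution has exponent $-1$ and no logarithm. Hence all solutions are
meromorphic at $r=0$ for every $\Omega$, and (C) holds.

\begin{theorem}\label{mog}
Fix $\ell$ and a sector.
\begin{itemize}
\item[(a)] On compact subsets of the quadrant $\Re\Omega>0$, $\Im\Omega<0$, the
rescaled frequencies $(1+\alpha)M\omega$ converge as $\alpha\to\infty$ to the
zeros of $W_0$, with multiplicity.
\item[(b)] For each simple zero $\Omega_0$ in this quadrant, the expansion
(\ref{intro}) holds with $C\neq0$. For large $\alpha$ the exact frequency is
given by (\ref{laplace}) with $-\pi/2<\vartheta<\arg\Omega_0$, and
\begin{equation}\label{final}
(1+\alpha)M\omega=\Omega_B-C\,e^{-2\pi\Omega_0\sqrt{1+\alpha}}
\left[1+O(\alpha^{-1/2})\right].
\end{equation}
\item[(c)] At fixed $M$, both $\Re\omega$ and $|\Im\omega|$ of such a mode
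decrease strictly with $\alpha$ once $\alpha$ is large enough.
\item[(d)] The vector multipole $\ell$ and the tensor multipole $\ell+1$ have
the same limits $\Omega_0$ and, at simple zeros, the same constants $C$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $W_0$ is holomorphic on $\Re\Omega>0$. It does not vanish for
$\Im\Omega>0$ there, since a zero would give a square-integrable solution with
non-real eigenvalue $\Omega^2$. Its zeros are thus isolated, and (a) follows
from (\ref{Wlim}) and Hurwitz's theorem. Part (b) is Theorem~\ref{main}.

For (c), Cauchy's estimate in $S_\eta$ gives $\Omega'(\delta)=O(\delta)$. Since
$M\omega=\delta^2\Omega(\delta)$, we have
$M\,d\omega/d\delta=2\delta\Omega_0+O(\delta^3)$, and $\delta$ decreases with
$\alpha$.

For (d), the inversion $y\to1/y$ sends $x\to-x$ and $u\to1-u$. By (\ref{Vj})
it sends $V_j\to V_{-j}$, and so exchanges the two problems. It interchanges
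$\psi_0$ and $\Psi_\infty$ and reverses the sign of Wronskians. It replaces
$\cM$ by $\cM^{-1}$, because by (C) small and large circles have the same
monodromy. Hence $W_0$ is unchanged. The numerator of (\ref{C}) becomes
$-\psi_0\wedge\cM^{-1}\Psi_\infty=\Psi_\infty\wedge\cM\psi_0$, and is unchanged
as well.
\end{proof}

The equality of the limits in (d) is the known degeneracy of the extremal
black hole \cite{OMOI,OOMI}. The equality of the constants shows that the two
series also share their leading factorial growth and their leading thermal
correction.

Part (c) proves, at large $\alpha$, the trend seen in \cite{MMM}, with no
restriction on the multipole or overtone. Part (a) shows that the rescaled
frequencies saturate. For the fundamental tensor quadrupole the published limit
is $\Omega_0\simeq0.4313-0.0835i$ \cite{OMOI}, against $0.3737-0.0890i$ for
Schwarzschild. The last term of (\ref{final}) then decays as
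$e^{-2.71\sqrt{1+\alpha}}$, while its phase rotates without bound. The true
frequency thus spirals about the Borel sum.

\section{Quasinormal Modes of Rotating MOG Black Holes}\label{rotating}

Now fix $0<a<1$ and let $\alpha$ approach its maximal value, so that
$Q^2=1-a^2-\delta^2$. We define the QNMs by the separated equations of
\cite{Hintz}, as in \cite{DCH,DB}. For either spin label $\varsigma=\pm1$ the
radial system is
\begin{equation}\label{hintz}
f_1'=(R+i\varsigma\lambda)f_2,\qquad
\Delta f_2'+2\beta f_2=(R-i\varsigma\lambda)f_1 ,
\end{equation}
where a prime denotes $d/dr$ and
\begin{align}
R&=\frac{3i}{2Q}-\frac{2\varsigma\Omega Q\,(r-Q^2)}{1-Q^2},\\
\beta&=\frac{1-3\varsigma}{2}\,y
-i\left[(r^2+a^2)\Omega-am+\frac{2\Omega Q^2}{1-Q^2}\,\Delta\right].
\end{align}
The ingoing solution is the one with $f_1$ and $f_2$ regular at $r_+$.

The separation constant $\lambda$ is an eigenvalue of an angular Dirac-type
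operator, which for real $\Omega$ is self-adjoint with compact resolvent
\cite{Hintz}. The parameters $\Omega$ and $Q$ enter that operator only through
bounded multiplication operators, holomorphically for $Q\neq0$, $Q^2\ne1$. We
assume that $\lambda$ is algebraically simple at $(\Omega_0,0)$. It is then a
holomorphic function of $(\Omega,\delta^2)$ \cite{Kato}, which we substitute
into (\ref{hintz}).

With $\Psi=e^{\int\beta\,dr/\Delta}(f_1,f_2)^T$ we obtain (\ref{sys}), where
\begin{equation}
\cA=\begin{pmatrix}\beta&\Delta\,(R+i\varsigma\lambda)\\
R-i\varsigma\lambda&-\beta\end{pmatrix},\qquad
b^2=\beta^2+\Delta\,(R^2+\lambda^2).
\end{equation}
This matrix is polynomial in $y$. It is holomorphic in $\delta^2$ because
$0<Q^2<1$ at $\delta=0$. Also $b(\pm\delta)=\beta(\pm\delta)$ and
$\beta(\delta)+\beta(-\delta)=-2ik$, which gives (A).

At $\delta=0$ the only finite singular point is $y=0$, and
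\[
b=-ik+\left(-2i\Omega+\tfrac{1-3\varsigma}{2}\right)y+O(y^2).
\]
This gives (C) with $n_2=(1-3\varsigma)/2$.

For (B), pass to the variables $(\Psi_1,r\Psi_2)$. The coefficient matrix of
$d/dr$ is then holomorphic at infinity, with eigenvalues
\[
\frac1{2r}\pm\left[\left(\frac{\beta}{\Delta}-\frac1{2r}\right)^2
+\frac{R^2+\lambda^2}{\Delta}\right]^{1/2}.
\]
The expression in square brackets expands as
$-\Omega^2-(4\Omega^2+3i\varsigma\Omega)/r+O(r^{-2})$. The outgoing eigenvalue
is therefore $i\Omega+[2i\Omega+(1-3\varsigma)/2]/r+O(r^{-2})$, which gives (B).

The Kerr black hole ($\alpha=0$, $a^2=1-\delta^2$) is treated in the same way.
Let $K=(r^2+a^2)\Omega-am$, and write the radial Teukolsky function of integer
spin $s$ \cite{Teukolsky} as $\Delta^{-s}e^{-i\int K\,dr/\Delta}f$. Then
\begin{equation}
\Delta f''+2\beta f'+Uf=0,\qquad \beta=(1-s)y-iK,\qquad
U=(4s-2)i\Omega r-\lambda-2s ,
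\end{equation}
where $\lambda$ is the usual separation constant, again assumed simple. The
vector $\Psi=e^{\int\beta\,dr/\Delta}(f,f')^T$ satisfies (\ref{sys}) with
$\cA=\left(\begin{smallmatrix}\beta&\Delta\\-U&-\beta\end{smallmatrix}\right)$.
Properties (A) and (C) follow as above, with $n_2=1-s$. The outgoing Teukolsky
function behaves as $e^{i\Omega r}r^{2i\Omega-2s-1}$, which gives (B) with
$n_1=-s$. We have proved the following.

\begin{theorem}\label{rot}
Theorems~\ref{quant} and~\ref{main} hold for the coupled perturbations of
Kerr-MOG black holes at every fixed spin $0<a<1$, and for Kerr black holes,
provided the angular eigenvalue is simple at extremality. The parameters are
those of Table~\ref{tab}.
\end{theorem}

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|}
\hline\hline
Black hole & Expansion parameter $\delta^2$ & $k_0$\\
\hline
Static MOG & $1/(1+\alpha)$ & $\Omega_0$\\
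Kerr-MOG, fixed $0<a<1$ & $1/(1+\alpha)-a^2$ & $(1+a^2)\Omega_0-am$\\
Kerr & $1-a^2$ & $2\Omega_0-m$\\
\hline\hline
\end{tabular}
\caption{The three near-extremal expansions. In each case the nearest Borel
singularities lie at $\zeta=\pm2\pi k_0$.}
\label{tab}
\end{table}

\section{Conclusions}

We have determined how the damped QNMs of MOG black holes behave as $\alpha$
approaches the top of its range. Every simple mode has an expansion to all
orders, and the expansion always diverges. Its coefficients depend only on
$\delta^2$ and cannot distinguish the two horizons. Summed along the real axis,
the series selects the inner one. The event horizon is selected by rotating the
Borel contour past a singularity, which adds a thermal correction of nonzero
amplitude. This resummation differs from that of the WKB series at a fixed
background \cite{Hatsuda}. Since the perturbation equations are those of
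Einstein--Maxwell theory, the results hold equally for Reissner--Nordstr\"om
and Kerr--Newman black holes.

The results have some limits. They start from a given extremal mode, whose
location must be taken from numerical work, and the formula for $c_n$ assumes
that this mode is simple. We have not evaluated $C$, or estimated how large
$\alpha$ must be for a particular mode, so no error bound is claimed at
$\alpha=1,4,9$. The zero-damped modes, which approach $k=0$, are not covered.
It would be of interest to treat the joint limit $\alpha\to\infty$, $a\to0$, in
which the separation of \cite{Hintz} degenerates, and to restore the scalar
fields and the vector mass.

\end{document}
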